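\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\newcommand{\eps}{\varepsilon}
\newcommand{\ma}{\measuredangle}

\title{A short proof of Toponogov globalisation\\ for Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beran, Harvey, Napper and Rott proved that a local lower timelike curvature bound holds globally in a connected, globally hyperbolic, regular Lorentzian length space with a time function. We give a short proof, which needs neither connectedness nor a time function. The key observation is that a non-sharp Hessian bound for the time separation from one point improves itself by a fixed amount, by comparison in a single small triangle.
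\end{abstract}

\section{Introduction}

We prove the following theorem. The definitions are recalled in Section~\ref{sec:def}.

\begin{theorem}
Let $X$ be a globally hyperbolic, regular Lorentzian length space with curvature bounded below by $K\in\mathbb R$ in the sense of angle comparison. Then $X$ itself is a $(\geq K)$-comparison neighbourhood. That is, $X$ has curvature globally bounded below by $K$.
\end{theorem}

\paragraph{Previous results.}
For smooth spacetimes, global comparison is due to Harris \cite{Har}. In the synthetic setting of Kunzinger and S\"amann \cite{KS}, the theorem is due to Beran, Harvey, Napper and Rott \cite[Theorem 3.6]{BHNR}, who assume in addition that $X$ is connected and has a time function. We know of no other proof in this setting.

Their proof measures triangles by the null distance and takes an almost minimal counterexample. A gluing lemma, based on two versions of Alexandrov's lemma, and an infinite bisection reduce the problem to the angle at the middle vertex. That angle is treated by a second infinite construction, the ``cat's cradle'' of the metric theory \cite{LS}. This is carried out both in $X$ and in the model plane, and must be shown not to degenerate to a null configuration. The proof also uses the equality of adjacent angles \cite{BS} and the equivalence of hinge and angle comparison \cite{BKR}.

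For metric spaces there is a particularly short proof by Hu, Su and Wang \cite{HSW1}. As written it does not carry over, because it joins two points that may be equidistant from a base point $p$. Two points at the same positive time separation from $p$ are never timelike related.

\paragraph{What is new.}
The main contribution is the proof; the removal of the two extra hypotheses is a by-product. We study the single function $u=\tau(p,\cdot)$. In the model plane of curvature $K$, its Hessian transverse to the geodesics from $p$ is $-\ct_K u$, where $\ct_K$ is the generalised cotangent. The theorem follows by integration once $-\ct_K u$ is known to be a lower Hessian bound in $X$.

We prove instead the weaker bound $-\ct_k(u-\eps)$ on $\{u>\eps\}$, for $k>K$ and $\eps>0$. Inside a fixed diamond this is vacuous for large $\eps$. Lemma~\ref{lem:gain} shows that the bound improves itself by a constant, so $\eps$ can be lowered in steps of fixed size. Finally we let $\eps\to0$ and $k\to K$.

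None of the constructions or auxiliary theorems listed above is needed. All values of $K$, both types of angle, and triangles with a null side are handled together. Apart from the law of cosines, the only theorems we quote are the two basic facts in (B) below, which do not involve curvature.

\paragraph{Borrowed ideas.}
Fixing $p$ and passing from $q$ to a nearby point of a geodesic from $p$ to $q$ is also the strategy of \cite{HSW1}. Second derivatives in the support sense are used for metric globalisation in \cite{HSW2}. Lemma~\ref{lem:step} plays the role of the Lebesgue number lemma in \cite{BHNR}. Lemma~\ref{lem:local} is Calabi's trick \cite{Cal}. Lemma~\ref{lem:int} is the standard passage from a differential inequality to comparison; compare \cite[Section 4.3]{BKR}. All three are proved here.

\section{Definitions}\label{sec:def}

\paragraph{The space.}
We use the terminology of \cite{KS}. The time separation $\tau$ is positive exactly on the pairs $x\ll y$, and $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$. Write $I(x,z)=\{y:x\ll y\ll z\}$ and $J(x,z)=\{y:x\leq y\leq z\}$. We need the following properties of a globally hyperbolic Lorentzian length space.
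\begin{itemize}
\item[(A)] Each $J(x,z)$ is compact. Every point has non-empty timelike future and past. Distinct points $x\leq y$ are joined by a causal curve. (These are parts of the definition.)
\item[(B)] The function $\tau$ is finite and continuous. Any $x\ll y$ are joined by a \emph{distance realiser}, that is, a causal curve of $\tau$-length $\tau(x,y)$ \cite[Theorems 3.28 and 3.30]{KS}.
\end{itemize}
The space is \emph{regular} if every distance realiser between timelike related points is timelike, so that it contains no null piece. We call these realisers \emph{geodesics} and parametrise them by $\tau$-length. Thus a geodesic $\gamma$ is continuous, and $\tau(\gamma(s),\gamma(t))=t-s$ for $s\leq t$.

\paragraph{Model functions.}
Let $D_k=\pi/\sqrt{-k}$ for $k<0$ and $D_k=\infty$ for $k\geq0$. Let $\sn_k$ solve $y''=ky$ with $y(0)=0$ and $y'(0)=1$, and put
\[
\cn_k=\sn_k',\qquad \ct_k=\frac{\cn_k}{\sn_k},\qquad \md_k t=\int_0^t\sn_k .
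\]
For example, $\sn_0t=t$, $\ct_0t=1/t$ and $\md_0t=t^2/2$. The function $\md_k$ is even and $\md_k''=\cn_k=k\md_k+1$. On $(0,D_k)$, the function $\sn_k$ is positive and $\ct_k$ is decreasing. Moreover,
\begin{equation}\label{eq:sturm}
\ct_kh>\ct_Kh\quad\text{and}\quad\sn_kh>\sn_Kh\qquad\text{for } k>K,\ 0<h<D_K,
\end{equation}
because $(\cn_k\sn_K-\sn_k\cn_K)'=(k-K)\sn_k\sn_K>0$ on $(0,D_K)$. Define
\[
M_k(a,t,\theta)=\md_k(a+t)+(\cosh\theta-1)\sn_ka\,\sn_kt .
\]
As a function of $t$, this solves $g''=kg+1$, and
\begin{equation}\label{eq:M}
M_k(a,t,\theta)=\md_ka+t\cosh\theta\,\sn_ka+\tfrac12t^2\cn_ka+o(t^2).
\end{equation}
If $y(t)\to a\in(0,D_k)$ as $t\to0$, then
\begin{equation}\label{eq:taylor}
\md_ky(t)\geq M_k(a,t,\theta)+o(t^2)
\iff
y(t)\geq a+t\cosh\theta-\tfrac12\ct_k(a)\,t^2\sinh^2\theta+o(t^2).
\end{equation}
Indeed, $\md_k'(a)>0$, and applying $\md_k$ to the last expression gives the expansion \eqref{eq:M}.

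\paragraph{Angles.}
Consider two geodesics of lengths $a$ and $\ell$ with a common endpoint $x$. Their \emph{sign} is $\sigma=1$ if they leave $x$ in opposite time directions, and $\sigma=-1$ otherwise. Call the pair \emph{admissible} if the other two endpoints are causally related, with time separation $c\geq0$, and $a,\ell,c<D_K$. Its comparison angle $\omega\geq0$ is given by the law of cosines in the model plane \cite{BS}, which in our notation reads
\[
\md_Kc=M_K(a,\sigma\ell,\omega).
\]
The (upper) \emph{angle} $\ma_x\in[0,\infty]$ between two timelike curves leaving $x$ is the upper limit of the comparison angles at $x$, as two timelike related points, one on each curve, tend to $x$. It depends only on the germs of the curves, and not on their parametrisations.

\begin{definition}[\cite{BHNR,BKR}]
An open set $U\subseteq X$ is a \emph{$(\geq K)$-comparison neighbourhood} if the following hold.
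\begin{itemize}
\item[(i)] The set $(U\times U)\cap\tau^{-1}([0,D_K))$ is open, and $\tau$ is continuous on it.
\item[(ii)] Any $x,y\in U$ with $0<\tau(x,y)<D_K$ are joined by a geodesic in $U$.
\item[(iii)] The angle $\theta$ of every admissible pair of geodesics in $U$ satisfies $\sigma\theta\leq\sigma\omega$.
\item[(iv)] If timelike curves $\alpha,\gamma$ leave $x\in U$ in one time direction and $\beta$ leaves it in the other, then $\ma_x(\alpha,\gamma)\leq\ma_x(\alpha,\beta)+\ma_x(\beta,\gamma)$.
\end{itemize}
The space has \emph{curvature bounded below by $K$ in the sense of angle comparison} if such sets cover it.
\end{definition}

From now on $X$ is as in the theorem. By the law of cosines, the inequality in (iii) is the same as
\begin{equation}\label{eq:comp}
\md_Kc\geq M_K(a,\sigma\ell,\theta),
\end{equation}
where the right side is $\sigma\cdot\infty$ if $\theta=\infty$.

Suppose that $x$ is an interior point of a geodesic $\gamma$ and an endpoint of a geodesic $\beta$. Let $\gamma_{\rm same}$ be the half of $\gamma$ leaving $x$ in the same time direction as $\beta$, and let $\gamma_{\rm opp}$ be the other half. All comparison angles between the two halves vanish, so (iv) gives
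\begin{equation}\label{eq:adj}
\ma_x(\beta,\gamma_{\rm same})\leq\ma_x(\beta,\gamma_{\rm opp})<\infty .
\end{equation}
The last inequality holds because every angle of sign $+1$ is finite, by (iii) applied to short pieces.

\section{The proof}

Fix $p\ll z$ with $L=\tau(p,z)<D_K$. Put $u=\tau(p,\cdot)$ and $\Omega=I(p,z)$. The set $\Omega$ is open, and $0<u<L$ on it. We first find a uniform step length.

\begin{lemma}\label{lem:step}
For each $\eps_0>0$ there is $h\in(0,\eps_0)$ with the following property. If $q\in\Omega$ and $u(q)\geq\eps_0$, then the final piece of length $h$ of any geodesic from $p$ to $q$ lies in a comparison neighbourhood.
\end{lemma}

\begin{proof}
Otherwise there are such final pieces, with lengths tending to $0$ and endpoints $q_n$, that lie in no comparison neighbourhood. Passing to a subsequence, $q_n\to q\in J(p,z)$. Let $U$ be a comparison neighbourhood of $q$, and choose $m_n\notin U$ on the $n$th piece. Passing to a further subsequence, $m_n\to m$. Then $m\neq q$ and $u(m)=u(q)\geq\eps_0$.

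We check that $m\leq q$. Take a geodesic $\gamma:[0,\ell]\to X$ starting at $q$. For $t>0$, the points $m_n$ eventually lie in the closed set $J(p,\gamma(t))$, so $m\leq\gamma(t)$. Thus $\gamma(t)$ lies in the closed set $J(m,\gamma(\ell))$, and hence so does $q$.

Now $\tau(m,q)\leq u(q)-u(m)=0$. So a geodesic from $p$ to $m$, followed by a causal curve from $m$ to $q$, is a distance realiser with a null piece. This contradicts regularity.
\end{proof}

Let $p\ll q\leq z$. A \emph{hinge at $q$} is a pair of geodesics $(\alpha,\gamma)$ with finite angle $\theta$ at $q$, where $\alpha$ runs from $p$ to $q$, and $\gamma$ is defined on $[0,T]$ or $[T,0]$ with $\gamma(0)=q$. Its sign is the sign of $T$. We say that $C\in\mathbb R$ is a \emph{bound at $q$} if every hinge at $q$ satisfies
\[
u(\gamma(t))-u(q)\geq t\cosh\theta-\tfrac12C\,t^2\sinh^2\theta+o(t^2)\qquad(t\to0).
\]
The error term may depend on the hinge. Any number larger than a bound at $q$ is a bound at $q$. So is any limit of bounds at $q$, since the condition says that
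$\liminf_{t\to0} t^{-2}\bigl(u(\gamma(t))-u(q)-t\cosh\theta\bigr)\geq-\frac12C\sinh^2\theta$.

\begin{lemma}\label{lem:local}
Let $(\alpha,\gamma)$ be a hinge at $q$ with angle $\theta$. Suppose that a final piece of $\alpha$, from $m$ to $q$ and of length $h>0$, lies in a comparison neighbourhood. Then
\[
u(\gamma(t))-u(q)\ \geq\ \tau(m,\gamma(t))-h\ \geq\ t\cosh\theta-\tfrac12\ct_K(h)\,t^2\sinh^2\theta+o(t^2).
\]
\end{lemma}

\begin{proof}
For small $t$ we have $m\ll\gamma(t)$, and the first inequality is the reverse triangle inequality. For small $t\neq0$, local comparison \eqref{eq:comp} gives $\md_K\tau(m,\gamma(t))\geq M_K(h,t,\theta)$. The second inequality follows by \eqref{eq:taylor}.
\end{proof}

For $k\geq K$ and $\eps\geq0$, consider the statement
\[
H(k,\eps):\qquad \ct_k(u(x)-\eps)\text{ is a bound at every }x\in\Omega\text{ with }u(x)>\eps .
\]
It integrates to a comparison inequality.

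\begin{lemma}\label{lem:int}
Assume $H(k,\eps)$ and put $w=u-\eps$. Let $(\alpha,\gamma)$ be a hinge at $q$ with angle $\theta$. Suppose that $w(q)>0$ and that the interior of $\gamma$ lies in $\Omega\cap\{w>0\}$. Then
\[
\md_kw(\gamma(T))\geq M_k(w(q),T,\theta).
\]
\end{lemma}

\begin{proof}
Since $0<|T|\leq L<D_k$, we can choose $\lambda\in\mathbb R$ so that the continuous function
\[
F(t)=\md_kw(\gamma(t))-M_k(w(q),t,\theta)-\lambda\sn_kt
\]
vanishes at $T$ as well as at $0$. We must show that $\lambda T\geq0$.

Let $t_0$ be an interior parameter and $a=w(\gamma(t_0))$. A geodesic from $p$ to $\gamma(t_0)$ makes angles $\theta_-$ and $\theta_+$ with the past and future halves of $\gamma$, and $\theta_-\leq\theta_+<\infty$ by \eqref{eq:adj}. By $H(k,\eps)$ and \eqref{eq:taylor},
\[
\md_kw(\gamma(t_0+t))\geq M_k(a,t,\theta_\pm)+o(t^2)\geq M_k(a,t,\theta_+)+o(t^2)\qquad(t\to0^\pm).
\]
Both $M_k(a,\cdot,\theta_+)$ and $M_k(w(q),\cdot,\theta)+\lambda\sn_k$ solve $g''=kg+1$. Adding the inequalities for $t$ and $-t$ therefore gives
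\begin{equation}\label{eq:second}
F(t_0+t)+F(t_0-t)-2F(t_0)\geq kF(t_0)\,t^2+o(t^2).
\end{equation}

This forces $F\leq0$. Indeed, choose $j<k$ with $|T|<D_j$, so that $\rho(t)=\cn_j(t-T/2)$ is positive on the domain of $\gamma$. Suppose that $\mu=\max F/\rho$ is positive. Then $F\leq\mu\rho$, with equality at an interior point $t_0$. Now \eqref{eq:second} gives $kF(t_0)\leq\mu\rho''(t_0)=jF(t_0)$, which is impossible since $F(t_0)>0$.

Finally, Lemma~\ref{lem:local}, with any sufficiently small $h$, gives $w(\gamma(t))\geq w(q)+t\cosh\theta+o(t)$. By \eqref{eq:M}, we get $0\geq F(t)\geq-\lambda t+o(t)$ as $t\to0$ with the sign of $T$. Hence $\lambda T\geq0$.
\end{proof}

The next lemma is the heart of the proof. It says that for $k>K$ the bound in $H(k,\eps)$ improves itself.

\begin{lemma}\label{lem:gain}
Let $k>K$ and $0<h<L$, and put $\eta=\ct_kh-\ct_Kh>0$. Assume $H(k,\eps)$. Let $q\in\Omega$ satisfy $s:=u(q)-\eps>h$, and suppose that the final piece of length $h$ of every geodesic from $p$ to $q$ lies in a comparison neighbourhood. Then $\ct_k(s)-\eta$ is a bound at $q$.
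\end{lemma}

\begin{proof}
Let $(\alpha,\gamma)$ be a hinge at $q$ with angle $\theta$. Let $m$ be the point of $\alpha$ with $\tau(m,q)=h$, and let $U$ be a comparison neighbourhood containing the piece of $\alpha$ from $m$ to $q$. Put $w=u-\eps$ and $a=w(m)=s-h>0$.

For small $t\neq0$, the point $r=\gamma(t)$ lies in $U\cap I(m,z)$. Let $\beta$ be a geodesic in $U$ from $m$ to $r$, and write its length as $b=h+d$. Then $d\to0$ as $t\to0$, and $|d|\geq|t|$ by the reverse triangle inequality. Let $\varphi$ and $\psi$ be the angles at $m$ between $\beta$ and the pieces of $\alpha$ towards $p$ and towards $q$, respectively. By \eqref{eq:adj}, $\psi\leq\varphi<\infty$.

Apply local comparison \eqref{eq:comp} at the vertex $m$ of the small triangle $m,q,r$. It gives
\[
\md_Kt\geq M_K(h,-b,\psi)=\md_Kd-(\cosh\psi-1)\sn_Kh\,\sn_Kb .
\]
Since $\md_Kd-\md_Kt=\int_{|t|}^{|d|}\sn_K$, it follows that
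\begin{equation}\label{eq:small}
\cosh\varphi-1\geq\frac{1+o(1)}{(\sn_Kh)^2}\cdot\frac{d^2-t^2}{2}.
\end{equation}

The geodesic $\beta$ lies in $\Omega$, and $w\geq a>0$ along it. So Lemma~\ref{lem:int} applies to the hinge at $m$ with angle $\varphi$, and gives
\[
\md_kw(r)-\md_k(a+b)\geq(\cosh\varphi-1)\sn_ka\,\sn_kb .
\]
Both $w(r)$ and $a+b$ tend to $s$, and their difference is $u(r)-u(q)-d$. By the mean value theorem and \eqref{eq:small},
\[
u(r)-u(q)-d\geq(1+o(1))\,\frac{\sn_ka\,\sn_kh}{\sn_ks\,(\sn_Kh)^2}\cdot\frac{d^2-t^2}{2}.
\]
By \eqref{eq:sturm}, the first fraction is strictly larger than
\[
A:=\frac{\sn_k(s-h)}{\sn_ks\,\sn_kh}=\ct_kh-\ct_ks .
\]
As $d^2\geq t^2$, we obtain for all small $t$
\[
u(r)-u(q)\geq d+\tfrac12A\,(d^2-t^2).
\]
The right side is increasing in $d$ near $0$. We may therefore substitute the lower bound for $d=\tau(m,\gamma(t))-h$ from Lemma~\ref{lem:local}, which gives
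\[
u(r)-u(q)\geq t\cosh\theta-\tfrac12\bigl(\ct_K(h)-A\bigr)t^2\sinh^2\theta+o(t^2).
\]
Since $\ct_K(h)-A=\ct_k(s)-\eta$, this is the claim.
\end{proof}

\begin{proposition}\label{prop:sharp}
$H(K,0)$ holds.
\end{proposition}

\begin{proof}
Fix $k>K$ and $\eps_0\in(0,L)$. Take $h$ from Lemma~\ref{lem:step} and put $\eta=\ct_kh-\ct_Kh>0$. By uniform continuity there is $\delta>0$ such that $L+\delta<D_k$ and
\[
\ct_k(s)-\eta\leq\ct_k(s+\delta)\qquad\text{for all } s\in[h,L].
\]
We claim that, for $\eps\in[\eps_0,L]$, the statement $H(k,\eps)$ implies $H(k,\eps')$ with $\eps'=\max\{\eps-\delta,\eps_0\}$.

Let $q\in\Omega$ with $u(q)>\eps'$, and put $s=\max\{u(q)-\eps,h\}\in[h,L]$. Then $\ct_k(s)-\eta$ is a bound at $q$. This is Lemma~\ref{lem:gain} if $s>h$, and Lemma~\ref{lem:local} if $s=h$. Since $0<u(q)-\eps'\leq s+\delta$, we have
\[
\ct_k(s)-\eta\leq\ct_k(s+\delta)\leq\ct_k(u(q)-\eps'),
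\]
which proves the claim.

The statement $H(k,L)$ is vacuously true, so finitely many steps give $H(k,\eps_0)$. Now fix $q\in\Omega$ and let $k\downarrow K$ and $\eps_0\downarrow0$. A limit of bounds is a bound, so $\ct_Ku(q)$ is a bound at $q$.
\end{proof}

\begin{proof}[Proof of the theorem]
For $U=X$, conditions (i) and (ii) follow from (B), and (iv) holds because it concerns only germs. It remains to prove \eqref{eq:comp} for an arbitrary admissible pair of geodesics with common endpoint $q$ and angle $\theta$. We may assume $\theta<\infty$: this is automatic if $\sigma=1$, and if $\sigma=-1$ and $\theta=\infty$ there is nothing to prove.

If $\sigma=1$, name the geodesics and their endpoints so that $\alpha$ runs from $p$ to $q$ and $\gamma$ runs from $q$ to $z$.

If $\sigma=-1$, we may assume that both geodesics end at $q$, since the hypotheses are invariant under time reversal. Put $z=q$, and name the geodesics so that $\alpha$ starts at $p$ and $\gamma$ starts at a point $y\geq p$.

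In both cases $0<\tau(p,z)<D_K$, the pair $(\alpha,\gamma)$ is a hinge at $q$, and the interior of $\gamma$ lies in $I(p,z)$. By Proposition~\ref{prop:sharp}, Lemma~\ref{lem:int} applies with $k=K$ and $\eps=0$. Its conclusion is exactly \eqref{eq:comp}.
\end{proof}

\end{document}
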